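# A short proof of Čech's first moment formula for quadratic Dirichlet $L$-functions, without the Lindelöf hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the generalized Lindelöf hypothesis, Čech evaluated the first moment of $L(s,\chi_{8d})$ over odd square-free $d$, with secondary terms of size $X^{1/3}\log X$ at the central point. We give a short proof, based on the functional equation for primitive characters and one application of Cauchy's formula. It also removes the Lindelöf hypothesis. In particular, the error term $O(X^{1/4+\varepsilon})$ follows from the Riemann hypothesis for $\zeta(s)$ alone.

## 1. Introduction

Throughout, **$p$ denotes an odd prime, and $d,k,m$ denote odd square-free positive integers.** We write $\chi_D=\left(\frac D\cdot\right)$. A subscript, as in $\zeta_2$ or $L_2$, means that the Euler factor at $2$ is removed. Let $\Phi$ be smooth and supported in $[1/2,2]$, with Mellin transform $\widetilde\Phi$. Put
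$$
M(s;X)=\sum_d L(s,\chi_{8d})\,\Phi(d/X),\qquad \beta=\sup\{\Re\rho:\zeta(\rho)=0\}.
$$

### Previous results

Jutila [12] evaluated the first moment at the central point. For the smoothed moment, the error $O(X^{1/2+\varepsilon})$ is implicit in Goldfeld–Hoffstein [8], and Young [16] proved it by another method. Over function fields, Florea [6] found a secondary term and obtained the analogue of the error $O(X^{1/4+\varepsilon})$; see also Jung [10].

The best result over $\mathbb Q$ is due to Čech [3, Theorem 1.2]. He proved Theorem 1 below for $1/3<\Re s<1$ under the generalized Lindelöf hypothesis (GLH). Without GLH, he indicates an additional error $O(X^{11/36+\varepsilon})$ at the central point [3, Remark 4.8]. Gao and Zhao [7] carried his method over to $\mathbb Q(i)$, again under the Lindelöf hypothesis. I know of no other proof.

### Statements

Define
$$
X_+(s)=\Big(\frac\pi8\Big)^{s-1/2}\frac{\Gamma(\frac{1-s}2)}{\Gamma(\frac s2)},\qquad
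R_1(s)=\frac{2\zeta_2(2s)}{3\zeta(2)}\prod_p\Big(1-\frac1{p^{2s}(p+1)}\Big),
$$
$$
g(\xi)=(2\pi)^{\xi-1}\Gamma(1-\xi)\Big(\sin\frac{\pi\xi}2+\cos\frac{\pi\xi}2\Big)\frac{2^{\xi-1}-2^{-\xi}}{1-4^{\xi-1}},
$$
and, with $z=2s/3$,
$$
R_2(s)=\frac{g(\frac{1-z}2)}6\,\frac{\zeta_2(z)\zeta_2(3z)\zeta_2(1+z)}{\zeta_2(1-z)\zeta_2(2z)}
\prod_p\Big(1-\frac1p\Big)\Big(1+\frac{1-p^{-3z}}{(1+p^{-z})(p-p^z)}\Big).
$$
Both products converge absolutely for $0<\Re s<3/2$. Our $R_2$ agrees with that of [3] once two slips there are corrected; see §7.

**Theorem 1.** *The following hold unconditionally for $X\ge2$ and $\varepsilon>0$.*

*(a) Fix $s\ne1/2$ with $0<\Re s<1$. Then*
$$
\begin{aligned}
M(s;X)={}&X\widetilde\Phi(1)R_1(s)+X^{\frac32-s}\widetilde\Phi(\tfrac32-s)X_+(s)R_1(1-s)\\
&+X^{\frac12-\frac s3}\widetilde\Phi(\tfrac12-\tfrac s3)R_2(s)+X^{\frac{2-2s}3}\widetilde\Phi(\tfrac{2-2s}3)X_+(s)R_2(1-s)\\
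&+O\big(X^{\frac\beta2+\varepsilon}+X^{\frac{\beta+1}2-\Re s+\varepsilon}\big).
\end{aligned}
$$

*(b) At the central point,*
$$
M(\tfrac12;X)=XP_1(\log X)+X^{1/3}P_2(\log X)+O(X^{\beta/2+\varepsilon}).
$$
*Here, with $w_1=1$, $w_2=1/3$, $T_j(s)=R_j(s)/\zeta(2s)$ and Euler's constant $\gamma$,*
$$
P_j(\ell)=\frac{w_j}2T_j(\tfrac12)\Big(\widetilde\Phi(w_j)\ell+\widetilde\Phi'(w_j)\Big)
+\widetilde\Phi(w_j)\Big(T_j'(\tfrac12)+\big(2\gamma-\tfrac12X_+'(\tfrac12)\big)T_j(\tfrac12)\Big).
$$

The function $R_2(s)$ can have poles where $\zeta(4s/3)=0$. A term of (a) with an infinite coefficient is to be omitted; its power of $X$ then lies within the error term.

Theorem 1 follows from the continuation of
$$
A(s,w)=\sum_d L(s,\chi_{8d})\,d^{-w}.
$$
We use the coordinates $w$ and $z=s+w-\frac12$, and put
$$
q(w,z)=(w-1)(z-1)(2w+z-1)(w+2z-1).
$$
All our domains are defined by inequalities on real parts. Call a function on such a domain **tame** if it is holomorphic and grows at most polynomially in the imaginary parts, locally uniformly in the real parts.

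**Theorem 2.** *The function $q(w,z)\zeta_2(2w)\zeta_2(2z)A(s,w)$ extends to a tame function on*
$$
\Omega=\{\Re w>\tfrac14,\ \Re z>\tfrac14\}.
$$
*For fixed $s\neq1/2$ with $0<\Re s<1$, the zeros of $q$ are $w=1,\ \frac32-s,\ \frac12-\frac s3,\ \frac{2-2s}3$. At those which lie in $\Omega$ and satisfy $\zeta(2w)\neq0$ and $\zeta(2z)\ne0$, the residues of $A(s,\cdot)$ are respectively*
$$
R_1(s),\qquad X_+(s)R_1(1-s),\qquad R_2(s),\qquad X_+(s)R_2(1-s).
$$

Under GLH, the same proof gives the larger region of continuation in [3, Theorem 1.3]; see §6.

### What is new

The proof in [3] uses:

- four applications of Bochner's tube theorem, with lemmas that carry growth bounds to convex hulls;
- a functional equation for imprimitive characters, with Gauss sums to prime-power moduli;
- an inductive extraction of arbitrarily many $L$-functions from an Euler product, which is where GLH is essential;
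- a residue calculation assisted by computer algebra.

Our proof of Theorem 1 needs none of these and uses no result of [3]. Besides textbook facts, its only input is a classical mean square bound, used through Lemma 4. That lemma is immediate under Čech's hypothesis.

The new device is a one-variable deformation $Z(\xi)$ of $A(s,w)$ that keeps the functional equation in $s$. When $\Re(w+z)$ is large, $Z$ continues across its critical strip by trivial estimates. Just left of that strip, it equals a dual series that still converges when $\Re w$ and $\Re z$ are close to $1/4$. Cauchy's formula then gives the continuation.

Several ingredients are borrowed. The first summand in the Euler factor of (4) is the classical weight of the Shintani and Goldfeld–Hoffstein double Dirichlet series; see [2, 8, 13]. Recovering the square-free series from it is in the spirit of the sieves in [4, 5]. Čech already treats the parameter arising from the square-free condition as an independent variable. Formula (10) is the usual contour argument for an approximate functional equation [9, §5.2].

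## 2. Tools

Let $\chi$ be a real primitive character of conductor $N\ge1$, with $\chi(-1)=(-1)^{\mathfrak a}$ and $\mathfrak a\in\{0,1\}$. Its functional equation is [14, Chapters 9–10]
$$
L(s,\chi)=2(2\pi)^{s-1}N^{1/2-s}\,\Gamma(1-s)\sin\frac{\pi(s+\mathfrak a)}2\;L(1-s,\chi).\tag{1}
$$
In particular,
$$
L(s,\chi_{8d})=X_+(s)\,d^{1/2-s}L(1-s,\chi_{8d}).\tag{2}
$$
By Stirling's formula, $X_+(s)$ and $\Gamma(1-s)\sin\frac{\pi(s+\mathfrak a)}2$ are tame on $\Re s<1$. The function $(s-1)\zeta(s)$ is tame on $\mathbb C$, and for $N>1$ the convexity bound gives
$$
L(s,\chi)\ll N(1+|s|)\qquad(\Re s\ge-\tfrac14).\tag{3}
$$
Also, $1/\zeta(s)$ is tame on $\Re s>\beta$. Indeed, the partial fraction formula [15, Theorems 9.2 and 9.6(A)] gives $\zeta'/\zeta(\sigma+it)\ll_\varepsilon\log|t|$ for $\sigma\ge\beta+\varepsilon$ and $|t|\ge2$, and one integrates this from $2+it$.

For a sequence $(a_p)$, write $a_d=\prod_{p\mid d}a_p$.

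**Lemma 3.** *If $\sum_p(|a_p|+|b_p|+|c_p-1|)<\infty$ and $\nu\in\{\pm1,\pm2\}$, then*
$$
\sum_d a_d\prod_{p\nmid d}\Big(c_p+\Big(\frac{\nu d}p\Big)b_p\Big)
=\sum_m\Big(\frac\nu m\Big)b_m\prod_{p\nmid m}\Big(c_p+\Big(\frac pm\Big)a_p\Big).
$$

*Proof.* Both sides expand to the absolutely convergent sum $\sum_{(d,m)=1}\left(\frac{\nu d}m\right)a_db_m\prod_{p\nmid dm}c_p$. ∎

**Lemma 4.** *Let $D$ run over the non-square integers congruent to $0$ or $1$ modulo $4$. Fix $\alpha>0$ and put $B_D=\sup_{\Re s\ge1/2+\alpha}|L(s,\chi_D)/s|$. Then $\sum_D B_D^2|D|^{-1-\varepsilon}<\infty$ for every $\varepsilon>0$.*

*Proof.* Put $S_D(t)=\sum_{n\le t}\chi_D(n)$. Jutila's mean square bound [11], in the form given by Armon [1, Theorem 2], is
$$
\sum_{|D|\le K}|S_D(t)|^2\ll Kt\log K\qquad(K\ge3,\ t\ge1).
$$
Since $L(s,\chi_D)=s\int_1^\infty S_D(t)t^{-s-1}\,dt$, Cauchy–Schwarz gives $B_D^2\le\alpha^{-1}\int_1^\infty|S_D(t)|^2t^{-2-\alpha}\,dt$. Hence $\sum_{|D|\le K}B_D^2\ll_\alpha K\log K$. ∎

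## 3. The continuation

For $(w,z)\in\Omega$ put
$$
v=\tfrac12+w+z,\qquad \kappa_p=\frac1{(1-p^{-2w})(1-p^{-2z})}=1+O(p^{-1/2}).
$$
Let $\xi$ be a new variable, and put
$$
\eta=w+z-\xi,\qquad \theta=\tfrac12+\eta-\xi=v-2\xi,\qquad \tau=2\xi+\eta=w+z+\xi.
$$
At $\xi=w$ we have $\eta=z$ and $\theta=s$. Interchanging $\xi$ and $\eta$ replaces $\theta$ by $1-\theta$. Define
$$
Z(\xi)=\sum_d\frac{L(\theta,\chi_{8d})}{d^{\xi}}\prod_p\left(\frac{1-\chi_{8d}(p)p^{-v}}{(1-p^{-2\xi})(1-p^{-2\eta})}+\kappa_p\,\chi_{8d}(p)p^{-v}\right).\tag{4}
$$
Each Euler factor is symmetric in $\xi$ and $\eta$, and equals $\kappa_p$ at $\xi=w$.

**In Steps 1–3, $(w,z)\in\Omega$ is fixed with $\Re(w+z)>10$.**

### Step 1. The middle of the strip

Suppose $\Re\xi>1$ and $\Re\eta>1$. The Euler factors in (4) are $1+O(p^{-2})$, uniformly in $d$. The series converges absolutely to a tame function, as three cases show:

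- If $\Re\theta\ge2$, the $L$-values are bounded.
- If $\frac12\le\Re\theta\le2$, then $\Re\xi>4$ and (3) suffices.
- If $\Re\theta\le\frac12$, then (2) gives $L(\theta,\chi_{8d})d^{-\xi}=X_+(\theta)L(1-\theta,\chi_{8d})d^{-\eta}$, which reduces us to the first two cases.

Moreover,
$$
Z(\xi)=X_+(\theta)Z(\eta),\qquad\text{and}\qquad Z(w)=\zeta_2(2w)\zeta_2(2z)A(s,w)\ \text{ if }\Re w,\Re z>1.\tag{5}
$$

### Step 2. The whole strip

Suppose $1<\Re\xi<2$. Write $x=p^{-\theta}$ and $y=p^{-\xi}$, so that $p^{-v}=xy^2$. Set
$$
a_p=\frac{y(1-x^2)}{1-y^2},\qquad b_p=x+\kappa_pp^{-v}(1-p^{-2\eta}),\qquad c_p=\frac{1-x^2}{1-y^2}+xb_p.
$$
Absorb the Euler product of $L(\theta,\chi_{8d})$ into the product in (4), and take out $\zeta_2(2\theta)\zeta_2(2\eta)$. With $\chi=\chi_{8d}(p)$, the remaining factor at $p$ is
$$
\frac{1-x^2}{1-\chi x}\Big(\frac{1-\chi xy^2}{1-y^2}+\chi(b_p-x)\Big)
=\frac{1-x^2}{1-\chi x}\Big(\frac{1-\chi x}{1-y^2}+\chi b_p\Big).
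$$
This equals $a_p/y$ if $\chi=0$, and $c_p+\chi b_p$ if $\chi=\pm1$. So $Z(\xi)/(\zeta_2(2\theta)\zeta_2(2\eta))$ is the left side of Lemma 3 with $\nu=2$.

For $\psi=\pm1$ we have
$$
c_p+\psi a_p=\frac{1-x^2}{1-\psi y}+xb_p.
$$
Therefore, with the primitive characters $\psi_m=\left(\frac\cdot m\right)$, Lemma 3 gives
$$
Z(\xi)=\zeta_2(2\theta)\zeta_2(2\eta)\sum_m\Big(\frac2m\Big)b_m\,L_2(\xi,\psi_m)\prod_{p\nmid m}\Big(1-x^2+xb_p\big(1-\psi_m(p)y\big)\Big).\tag{6}
$$

For $-\frac14<\Re\xi<2$ we have $x,b_p\ll p^{-6}$. By (3), formula (6) continues $(\xi-1)Z(\xi)$ tamely to this strip. The pole at $\xi=1$ comes only from $m=1$. The functional equation in (5) then covers $-\frac14<\Re\eta<2$. Hence
$$
H(\xi)=H(\xi;w,z):=q(\xi,\eta)Z(\xi)
$$
is tame in $\xi$ on the strip $\Re\xi,\Re\eta>-\frac14$, and $H(\xi)=X_+(\theta)H(\eta)$.

### Step 3. The dual series

Suppose $-\frac14<\Re\xi<0$. By (1),
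$$
\Big(\frac2m\Big)L_2(\xi,\psi_m)=m^{1/2-\xi}\,G(m)\,L_2(1-\xi,\psi_m),
$$
where, with $(-1)^{\mathfrak a}=\left(\frac{-1}m\right)$,
$$
G(m)=2(2\pi)^{\xi-1}\Gamma(1-\xi)\sin\frac{\pi(\xi+\mathfrak a)}2\cdot\frac{\left(\frac2m\right)-2^{-\xi}}{1-\left(\frac2m\right)2^{\xi-1}}.
$$
Since $G(m)$ depends only on $m$ modulo $8$, we can write
$$
G(m)=\sum_{\nu\in\{\pm1,\pm2\}}g_\nu(\xi)\Big(\frac\nu m\Big).
$$
The $g_\nu$ are tame on $\Re\xi<1$. Averaging $G$ over the four odd classes modulo $8$ gives $g_1=g$.

Put $y_*=p^{\xi-1}$, so that $yy_*=1/p$, and set
$$
a_p^*=\frac{(1-x^2)y_*+xb_p(y_*-y)}{1-y_*^2},\qquad
c_p^*=\frac{1-x^2+xb_p(1-1/p)}{1-y_*^2},\tag{7}
$$
$$
b_p^*=p^{1/2-\xi}b_p=p^{-\eta}+\kappa_p(1-p^{-2\eta})p^{-\tau}.\tag{8}
$$
For $\psi=\pm1$, multiplying numerator and denominator by $1+\psi y_*$ shows that
$$
\frac{1-x^2+xb_p(1-\psi y)}{1-\psi y_*}=c_p^*+\psi a_p^*.
$$
After inserting the Euler product of $L_2(1-\xi,\psi_m)$, the sum in (6) is thus $\sum_mG(m)b_m^*\prod_{p\nmid m}(c_p^*+\psi_m(p)a_p^*)$. Here $a_p^*\ll p^{\Re\xi-1}$, $b_p^*\ll p^{-5}$ and $c_p^*-1\ll p^{-2}$. Lemma 3, read from right to left, gives
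$$
Z(\xi)=\zeta_2(2\theta)\zeta_2(2\eta)\sum_{\nu}g_\nu(\xi)\sum_k a_k^*\prod_{p\nmid k}\Big(c_p^*+\Big(\frac{\nu k}p\Big)b_p^*\Big).\tag{9}
$$

### Step 4. Continuing the dual series in $w$ and $z$

We now drop the assumption $\Re(w+z)>10$. We claim that $(\eta-1)(\tau-1)$ times the right side of (9) extends to a tame function of $(\xi,w,z)$ on
$$
\mathcal U=\{(w,z)\in\Omega,\ \ -\tfrac14<\Re\xi<0,\ \ \Re\tau>\tfrac12\}.
$$

Fix $\alpha>0$, and consider points of $\mathcal U$ with $\Re\xi\le-\alpha$ and $\Re\tau\ge\frac12+\alpha$. Then $\Re\eta>\frac12+\alpha$ and $\Re\theta>\Re v>1$. So $x,b_p\ll p^{-1}$, and (7) and (8) give
$$
a_p^*\ll p^{-1-\alpha},\qquad c_p^*=1+O(p^{-2}),\qquad b_p^*=p^{-\eta}+p^{-\tau}+O(p^{-1-\alpha}).
$$
Consequently the product in (9) continues as
$$
L(\eta,\chi_{4\nu k})\,L(\tau,\chi_{4\nu k})\prod_{p\nmid k}\big(1+O(p^{-1-\alpha})\big),
$$
where the last product is holomorphic and bounded uniformly in $k$.

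For $\nu=k=1$ the two $L$-functions are $\zeta_2(\eta)$ and $\zeta_2(\tau)$, whose poles we have removed. The other numbers $4\nu k$ are non-square discriminants. Since $a_k^*\ll k^{-1-\alpha/2}$, their terms are majorized by a constant multiple of
$$
|\eta\tau|\sum_{\nu k\ne1}B_{4\nu k}^2\,k^{-1-\alpha/2}.
$$
This converges by Lemma 4, which proves the claim. In particular, (9) defines $H$ as a tame function on $\mathcal U$.

### Step 5. Cauchy's formula

Fix $0<\delta<\frac14$. First let $\Re(w+z)>10$ and $\Re\xi,\Re\eta>-\delta$. Integrate $H(u)e^{(u-\xi)^2}/(u-\xi)$ around the strip $-\delta\le\Re u\le\Re(w+z)+\delta$. This is justified by Step 2 and the decay of the Gaussian. On the right edge, replace $u$ by $w+z-u$ and use
$$
H(w+z-u)=X_+(1-v+2u)H(u).
$$
We obtain
$$
H(\xi;w,z)=\frac1{2\pi i}\int_{(-\delta)}H(u;w,z)\left(\frac{e^{(\xi-u)^2}}{\xi-u}+X_+(1-v+2u)\frac{e^{(\eta-u)^2}}{\eta-u}\right)du.\tag{10}
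$$

Now consider the convex domain
$$
\mathcal D_\delta=\{(\xi,w,z):\ \Re w,\Re z>\tfrac14+\delta,\ \ \Re\xi,\Re\eta>-\delta\}.
$$
For points of $\mathcal D_\delta$ and $\Re u=-\delta$, we have $(u,w,z)\in\mathcal U$ and $\Re(1-v+2u)<0$. By Step 4, the integrand in (10) is holomorphic, and each Gaussian is multiplied by a function of polynomial growth. So (10) extends $H$ to a tame function on $\mathcal D_\delta$.

Set $\xi=w$. By (5), $H(w;w,z)$ continues $q(w,z)\zeta_2(2w)\zeta_2(2z)A(s,w)$. Since $\delta$ is arbitrary, the first assertion of Theorem 2 follows. ∎

For $-\delta<\Re\xi<0$, the extension (10) agrees with that of Step 4. Indeed, both are holomorphic in $(w,z)$, and they agree when $\Re(w+z)>10$. We continue to write $Z=H/q(\xi,\eta)$.

## 4. The residues

**The pole $w=1$.** Take $\Re s$ large and $\xi=w$ in (6). Then $b_p=x/(1-y^2)$. Only $m=1$ contributes to the pole, and at $w=1$ its Euler factor is
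$$
1-x^2+\frac{x^2}{1+y}=1-\frac1{p^{2s}(p+1)}.
$$
The function $\zeta_2$ has residue $\frac12$ at $1$, and $\zeta_2(2)=\frac34\zeta(2)$. Dividing (6) by $\zeta_2(2w)\zeta_2(2z)$ therefore gives the residue $R_1(s)$. By analytic continuation in $s$, this holds for $\Re s>0$, $s\ne\frac12$.

**The pole $2w+z=1$.** We first evaluate $(\tau-1)Z$ on the whole hyperplane $\tau=1$, that is, at $\xi=1-w-z$. Its intersection with $\mathcal D_\delta$ is parametrized by the convex set
$$
\Re w,\Re z>\tfrac14+\delta,\qquad\Re(w+z)<1+\delta.\tag{11}
$$
On this set $\Re\eta>0$, $\xi=(1-\eta)/2$ and $\theta=3\eta/2$. With $r=p^{-\eta}$ we have
$$
x^2=r^3,\qquad y_*^2=\frac rp,\qquad xb_p=r^2b_p^*,\qquad b_p^*=r+\frac{\kappa_p(1-r^2)}p.
$$
So (7) gives
$$
\Big(1-\frac rp\Big)(c_p^*+b_p^*)=1-r^3+b_p^*\Big(1+r^2-\frac{r+r^2}p\Big)=(1+r)U_p,
$$
where
$$
U_p=1-\frac{r^2}p+\frac{\kappa_p(1-r)}p\Big(1+r^2-\frac{r+r^2}p\Big).
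$$

In the part of (11) where $\Re(w+z)>1$, we have $-\delta<\Re\xi<0$ and $\Re\eta>1$. There Step 4 applies, and only the term $\nu=k=1$ has a pole at $\tau=1$. Hence
$$
\begin{aligned}
(\tau-1)Z\big|_{\tau=1}
&=\tfrac12g(\xi)\zeta_2(3\eta)\zeta_2(2\eta)\prod_p\Big(1-\frac1p\Big)(c_p^*+b_p^*)\\
&=\tfrac12g(\xi)\zeta_2(3\eta)\zeta_2(\eta)\zeta_2(1+\eta)\prod_p\Big(1-\frac1p\Big)U_p.
\end{aligned}\tag{12}
$$
Since $U_p=1+1/p+O(p^{-1-\Re\eta}+p^{-3/2})$, the last product converges locally uniformly throughout (11). By the identity theorem, the first and last members of (12) agree on all of (11) as meromorphic functions.

Now take $2w+z=1$, so that $\xi=w=\frac12-\frac s3$ and $\eta=z=\frac{2s}3$. Any such point of $\Omega$ lies in (11) for small $\delta$. Here $p^{-2w}=1/(pr)$, so
$$
\frac{\kappa_p(1-r)}p=\frac1{(1+r)(p-1/r)},\qquad U_p=1+\frac{1-r^3}{(1+r)(p-1/r)}.
$$
For fixed $s$ and $\xi=w$, we have $\tau-1=3(w-\frac12+\frac s3)$. The residue of $A(s,\cdot)$ is therefore (12) divided by $3\zeta_2(1-z)\zeta_2(2z)$. This is $R_2(s)$.

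**The other two poles.** By (2), $A(s,w)=X_+(s)A(1-s,\,s+w-\frac12)$. This carries the two poles just treated to $w=\frac32-s$ and $w=\frac{2-2s}3$, with the stated residues. Theorem 2 is proved. ∎

## 5. Proof of Theorem 1

Put $f(w)=X^w\widetilde\Phi(w)$. For large $\sigma$, Mellin inversion gives
$$
M(s;X)=\frac1{2\pi i}\int_{(\sigma)}A(s,w)f(w)\,dw.
$$
Let $\sigma_0=\max\{\frac\beta2,\frac{\beta+1}2-\Re s\}$. For $\Re w>\sigma_0$ we have $\Re w,\Re z>\beta/2\ge\frac14$. Thus Theorem 2 applies, and $1/(\zeta_2(2w)\zeta_2(2z))$ is tame there.

Since $\widetilde\Phi$ decays rapidly on vertical lines, we may move the contour to $\Re w=\sigma_0+\varepsilon$, decreasing $\varepsilon$ if necessary to avoid the four poles. The new integral is $O(X^{\sigma_0+\varepsilon})$. Each pole crossed gives its term in (a), and the term belonging to a pole not crossed is $O(X^{\sigma_0+\varepsilon})$. An infinite coefficient can belong only to a pole with $\Re w\le\sigma_0$, which is not crossed. This proves (a).

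For (b), take $s=\frac12+h$ with $h$ small, and use a fixed line $\Re w=\beta/2+\varepsilon$ with $\beta/2+\varepsilon<1$ and $\beta/2+\varepsilon\ne\frac13$. The integral is $O(X^{\beta/2+\varepsilon})$ uniformly in $h$. The $j$-th pair of main terms is
$$
f(w_j+\lambda h)\,\zeta(1+2h)\,T_j(\tfrac12+h)+f(w_j+\lambda'h)\,X_+(\tfrac12+h)\,\zeta(1-2h)\,T_j(\tfrac12-h).
$$
Here $(\lambda,\lambda')=(0,-1)$ for $j=1$ and $(\lambda,\lambda')=(-\frac13,-\frac23)$ for $j=2$, so $\lambda-\lambda'=w_j$ in both cases.

We have $\zeta(1\pm2h)=\pm\frac1{2h}+\gamma+O(h)$ and $X_+(\frac12)=1$. As $h\to0$, the pair therefore tends to
$$
\frac{w_j}2f'(w_j)T_j(\tfrac12)+f(w_j)\Big(T_j'(\tfrac12)+\big(2\gamma-\tfrac12X_+'(\tfrac12)\big)T_j(\tfrac12)\Big)=X^{w_j}P_j(\log X).
$$
If the second pair of poles is not crossed, then $X^{1/3}P_2(\log X)$ lies within the error term. ∎

## 6. The larger region under GLH

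This section is not needed for Theorem 1. It recovers Čech's continuation theorem [3, Theorem 1.3]. We take GLH in its usual form: $L(\sigma+it,\chi)\ll_\varepsilon(N(1+|t|))^\varepsilon$ for $\sigma\ge\frac12$ and non-principal $\chi$ modulo $N$.

**Theorem 5.** *Assume GLH. Then $\zeta(2w)\zeta(2s+2w-1)A(s,w)$ continues meromorphically to*
$$
\Re w>0,\qquad\Re(s+w)>\tfrac12,\qquad\Re(s+2w)>1.
$$
*Its poles lie on the lines $s+(2j+1)w=\frac32$ and $2js+(2j+1)w=j+1$, for integers $j\ge0$. Over each compact set of real parts, it has polynomial growth after multiplication by finitely many linear factors. The four residue formulas of Theorem 2 persist as identities of meromorphic functions of $s$.*

*Proof.* The region is the union over $0<\delta<\frac14$ of the convex sets
$$
\Omega_\delta'=\{\Re w>\delta,\ \ \Re z>\delta,\ \ \Re(w+z)>\tfrac12+2\delta\}.
$$
We repeat §3 with $(w,z)\in\Omega'_\delta$. Steps 1–3 are unchanged, since the only estimate they use for $\kappa_p$ is boundedness.

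Fix an integer $J\ge1/(4\delta)$, and let $\lambda$ run over the list $0,2w,4w,\dots,2Jw,2z,4z,\dots,2Jz$. Since $\Re(2w+2z)>1$, expanding the geometric series gives
$$
\kappa_p=\sum_\lambda p^{-\lambda}+O_\delta(p^{-1/2}).
$$
In Step 4, the factor $L(\tau,\chi_{4\nu k})$ is therefore replaced by $\prod_\lambda L(\tau+\lambda,\chi_{4\nu k})$, and the sum over $k$ converges by GLH. Replace $q(\xi,\eta)$ by
$$
(\xi-1)(\eta-1)\prod_\lambda(2\xi+\eta+\lambda-1)(\xi+2\eta+\lambda-1).
$$
This removes the poles of the term $\nu=k=1$ and is symmetric in $\xi$ and $\eta$. Step 5 then applies, because $\Re(w+z+u)>\frac12$ on the line $\Re u=-\delta$.

At $\xi=w$, the factors $2w+(2j+1)z-1$ and $(2j+1)w+2z-1$ with $j\ge1$ have positive real part. The remaining factors are of the form $2jw+z-1$ or $w+2jz-1$ with $j\ge0$, which give the stated lines. The residue formulas extend along their polar lines by the identity theorem. ∎

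## 7. Comparison with the constants in [3]

Our $R_1$ and $P_1$ are those of [3], and $P_2$ is obtained from $R_2$ by the same formula. The expression $Y(s)\zeta(2s)Q_2(s)Q(s)$ for $R_2(s)$ in [3, Proposition 5.1] needs two corrections.

1. In the last Euler product of $Q(s)$, the denominator factor $p^{1+4s/3}-1$ should be $p^{1+2s/3}-1$. It arises there from $p^{2w}-1$ at $w=\frac12+\frac s3$.
2. Lemma 4.1 of [3] applies a functional equation of modulus $4n$, but omits the factor $4^{1/2-w}$ of $(4n)^{1/2-w}$. At the pole $w=\frac12-\frac s3$, this factor is $2^{2s/3}$.

To check that the corrected expression is ours, put $z=2s/3$ and $t=p^z$. The Euler factor of the product $E(z)$ in [3] simplifies to
$$
E_p=\frac{p(pt+p-t^2)}{(p+1)(t+1)(p-t)},
$$
and the same formula holds at the prime $2$. After the first correction, the odd Euler factors of $\zeta(2z)Q(s)$ are
$$
\Big(1-\frac1{p^2}\Big)E_p\Big(1+\frac{pt^2+pt-p-t^3}{t(pt+p-t^2)(pt-1)}\Big)
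=\frac{1-1/p}{1-1/(pt)}\Big(1+\frac{1-t^{-3}}{(1+t^{-1})(p-t)}\Big).
$$
These are the factors of $\zeta_2(1+z)$ times our product.

Remove them, together with $Y(s)\zeta_2(2s)/\zeta(2z)$, from both formulas. With $t=2^z$, what remains in [3] is
$$
\frac{t(1-t)}{3\cdot2^{(1+z)/2}(2t-1)(t+1)(2-t)}.
$$
What remains in our formula is $t$ times this, which is exactly the second correction.
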